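\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newcommand{\mainstatement}{Among connected diamond-free graphs, the CIS graphs
are exactly the clique simplicial graphs and the graphs isomorphic to $K_{m,n}$
with $m,n\ge 2$ or to $L(K_{n,n})$ with $n\ge 3$.}

\title{A short proof of the characterization of\\ diamond-free CIS graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is CIS if each of its maximal cliques meets each of its maximal stable
sets. Chiarelli, Mart\'inez-Barona, Milani\v{c}, Monnot, and Mur\v{s}i\v{c}
showed that a connected diamond-free graph is CIS exactly when it is clique
simplicial, complete bipartite, or the line graph of a balanced complete
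bipartite graph. We give a short, self-contained proof of this theorem. It rests
on one lemma, proved by one chain of inequalities, which says that the property
of being a smallest non-simplicial maximal clique passes from a clique to every
maximal clique meeting it, and describes how their neighborhoods are related.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background and motivation.}
A set of vertices of a graph is a \emph{clique} if every two of its members are
adjacent, and a \emph{stable set} if no two are. Throughout, \emph{maximal}
refers to inclusion. A clique that meets every maximal stable set is called
\emph{strong}, and the graphs all of whose maximal cliques are strong are the
\emph{CIS graphs} (see~\cite{ABG} for background). The simplest strong cliques
are the \emph{simplicial} ones, those equal to the closed neighborhood of a
vertex. A graph all of whose maximal cliques are of this kind is
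\emph{clique simplicial}.

Tao, Yang, and Zang~\cite{TYZ} recently showed that recognizing CIS graphs is
{\sf co-NP}-complete. In some graph classes, however, the CIS graphs can be
described explicitly. Dobson et al.~\cite[Corollary~2.7 and Theorem~2.9]{DHMV}
did this for triangle-free graphs and, using a theorem of Sumner~\cite{Sumner},
for graphs in which every neighborhood induces the disjoint union of two
complete graphs. Alc\'on et al.~\cite{AGM} dealt with claw-free graphs. Our
subject is the following theorem of Chiarelli et al.~\cite{CMMMM} on
\emph{diamond-free} graphs, that is, graphs with no induced copy of $K_4$ minus
an edge.

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

The proof in~\cite{CMMMM}, the only one we know of, starts from a smallest
non-simplicial maximal clique, of size $k$. A lemma on induced four-vertex paths
settles the case $k=2$. For $k\ge 3$, a second maximal clique is fixed at each
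of the $k$ vertices, and cases are distinguished by the number of these cliques
having size at least $k$. Repeated use of a greedy construction of stable sets
then produces an induced $L(K_{k,k})$. A further lemma, which uses K\H{o}nig's
theorem on regular bipartite graphs, shows that this subgraph is the whole
graph.

\paragraph{Our contributions.}
We derive Theorem~\ref{thm:main} from a single statement about two intersecting
maximal cliques (Lemma~\ref{lem:transfer}). The lemma treats all values of $k$
at once, and it contains the only use of the CIS hypothesis. Since it passes its
own assumption from one clique to the next, it applies throughout a connected
graph. This lets us identify the whole graph directly, with no need to find a
subgraph first and then study the vertices attached to it. The lemma on paths,
the cases on clique sizes, the lemma on induced copies of $L(K_{k,k})$, and
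K\H{o}nig's theorem all become unnecessary. We assume no result from the
literature.

Two ideas are taken from~\cite{CMMMM}. One is the choice of a smallest
non-simplicial maximal clique. The other is to extend one or two prescribed
vertices to a stable set around this clique, and to count the vertices that this
set dominates in a neighboring clique. A count of the same kind occurs in
Brooks-type theorems for DP-coloring~\cite{BKP,KO}. Property~\eqref{eq:Q} below
is the main axiom of generalized quadrangles, and our final steps are the
standard identification of grids and dual grids (see~\cite{PT}). These steps
could also be deduced from the results of~\cite{DHMV} mentioned above, but we
prove them directly.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and have at least one vertex. We write $N(v)$ for the
set of neighbors of a vertex $v$, and $N(X)$ for the set of vertices outside a
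set $X$ that have a neighbor in $X$. We put $N[v]=N(v)\cup\{v\}$ and
$N[X]=N(X)\cup X$. The line graph $L(K_{n,n})$ of the complete bipartite graph
$K_{n,n}$ is viewed as the graph on the cells of an $n\times n$ array, two cells
being adjacent when they share a row or a column.

For brevity, a maximal clique is called a \emph{line}. Two lines \emph{cross} if
they are distinct and intersect. A line is \emph{tight} if it is non-simplicial
and has minimum size among the non-simplicial lines of the graph. We need three
standard observations.

\begin{fact}\label{fact:basic}
Let $C$ be a line of a diamond-free graph.
\begin{enumerate}[(a)]
\item A vertex outside $C$ has at most one neighbor in $C$. In particular, a
line crossing $C$ shares exactly one vertex with $C$.
\item The line $C$ is non-simplicial if and only if each of its vertices has a
neighbor outside $C$, or equivalently, lies on a second line.
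\item If $C$ is strong, then no stable set $S$ satisfies $C\subseteq N(S)$.
\end{enumerate}
\end{fact}

\begin{proof}
A vertex $x\notin C$ has a non-neighbor $c\in C$ by maximality, and $x$, $c$,
and two neighbors of $x$ in $C$ would induce a diamond. This gives~(a). Part~(b)
holds because $C\subseteq N[v]$ for every $v\in C$. In~(c), a maximal stable set
containing $S$ would miss $C$.
\end{proof}

We say that a set $S$ is \emph{matched to} a line $C$ if $S\subseteq N(C)$ and
no two vertices of $S$ have a common neighbor in $C$. Every subset of $S$ is
then matched to $C$ as well. In a diamond-free graph, such a set has exactly
$|S|$ neighbors in $C$, by Fact~\ref{fact:basic}(a).

\section{A proof of the characterization}\label{sec:proof}

We begin with the lemma on crossing lines.

\begin{lemma}\label{lem:transfer}
Let $C$ be a tight line of a diamond-free CIS graph $G$, and let $D$ be a line
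crossing $C$ at a vertex $v$. Then $D$ is tight, and every stable set of
$G-N[v]$ that is matched to $C$ is also matched to $D$.
\end{lemma}

\begin{proof}
Put $k=|C|$. Let $S$ be any maximal member of the family of stable sets of
$G-N[v]$ that are matched to $C$; this family contains the empty set. It
suffices to prove that $D$ is tight and that $S$ is matched to $D$.

The set $C\setminus N(S)$ contains $v$. Choose a vertex $u$ in this set, with
$u\ne v$ if possible. By Fact~\ref{fact:basic}(b), there is a line $M$ crossing
$C$ at $u$; if $u=v$, we take $M=D$. Note that $M\cap S=\emptyset$, since
$u\notin N[S]$.

We claim that $M\setminus\{u\}\subseteq N(S)$. Suppose that some
$y\in M\setminus\{u\}$ has no neighbor in $S$. Then $S'=S\cup\{y\}$ is a stable
set disjoint from $C$, and $u$ is the only neighbor of $y$ in $C$. If $u\ne v$,
then $S'$ avoids $N[v]$ and is matched to $C$, contradicting the maximality of
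$S$. If $u=v$, then $C\setminus N(S)=\{v\}$, so $C\subseteq N(S')$,
contradicting Fact~\ref{fact:basic}(c). This proves the claim.

By the claim, and because $u$ lies on the second line $C$, every vertex of $M$
has a neighbor outside $M$. Thus $M$ is non-simplicial, and we obtain
\[
k-1\;\le\;|M\setminus\{u\}|\;\le\;|S|\;\le\;|C\setminus\{u,v\}|\;\le\;k-1 .
\]
The first inequality holds because $C$ is tight. The second follows from the
claim, as each vertex of $S$ has at most one neighbor in $M$. The third holds
because $S$ is matched to $C$ and $u,v\notin N(S)$.

Hence equality holds throughout. The last equality gives $u=v$, so $M=D$. The
first shows that $D$ is tight. The second forces the $k-1$ vertices of $S$ to
have $k-1$ distinct neighbors in $D$, one each, so $S$ is matched to $D$.
\end{proof}

The theorem follows by applying the lemma to stable sets of size one and two.

\begin{restated}
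\mainstatement
\end{restated}

\begin{proof}
We first check that the listed graphs are CIS. A maximal stable set meets every
closed neighborhood, so clique simplicial graphs are CIS. In $K_{m,n}$, the
lines are the edges and the maximal stable sets are the two parts. In
$L(K_{n,n})$, the lines are the rows and the columns. A stable set that misses
one of them has fewer than $n$ cells. It therefore misses both a row and a
column, and can be extended by their common cell.

Conversely, let $G$ be a connected diamond-free CIS graph that is not clique
simplicial. Then $G$ has a tight line, of size $k$, say. We have $k\ge2$, since
a line of size one is simplicial. As $G$ is connected, any two lines are linked
by a sequence of lines in which consecutive members cross. By
Lemma~\ref{lem:transfer}, \emph{every line is tight}. In particular, all lines
have size $k$, and every vertex lies on at least two lines.

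If two lines $C$ and $D$ cross at $v$, then $N[C]\subseteq N[D]$. Indeed,
$N[v]\subseteq N[D]$, and for $x\in N[C]\setminus N[v]$ we apply
Lemma~\ref{lem:transfer} to $\{x\}$. It follows that $N[C]$ is the same set for
all lines $C$. This set contains every line, so it equals $V(G)$. Together with
Fact~\ref{fact:basic}(a), this shows that
\begin{equation}\label{eq:Q}
\text{every vertex outside a line has exactly one neighbor in that line.}\tag{Q}
\end{equation}

\medskip\noindent\emph{Case $k=2$.}
The lines are the edges, and~\eqref{eq:Q} says that the neighborhoods of any two
adjacent vertices partition $V(G)$. Fix an edge $uv$. Every vertex of $N(u)$ has
neighborhood $V(G)\setminus N(u)=N(v)$, and likewise every vertex of $N(v)$ has
neighborhood $N(u)$. So $G$ is complete bipartite with parts $N(u)$ and $N(v)$.
Both parts have size at least two, because $u$ and $v$ each lie on at least two
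lines.

\medskip\noindent\emph{Case $k\ge3$.}
Suppose that a vertex $z$ lies on three distinct lines $D$, $M_1$, $M_2$. Let
$C$ be a line crossing $D$ at a vertex $v\ne z$, and let $a_1,a_2$ be distinct
vertices of $C\setminus\{v\}$. The only neighbor of $z$ in $C$ is $v$, so
$a_i\notin N[z]$, and by~\eqref{eq:Q} the vertex $a_i$ has a neighbor
$x_i\in M_i\setminus\{z\}$, for $i=1,2$. By Fact~\ref{fact:basic}(a), $x_i$ lies
outside $D\cup M_{3-i}$ and its only neighbor there is $z$. Hence $\{x_1,x_2\}$
is a stable set of $G-N[v]$ that is matched to $C$ but not to $D$, contradicting
Lemma~\ref{lem:transfer}. Thus every vertex lies on exactly two lines.

Consequently, each line $C$ is crossed by exactly $k$ lines, one at each of its
vertices. These $k$ lines partition $V(G)$: by~\eqref{eq:Q}, a vertex outside
$C$ is joined to $C$ by a unique edge, and this edge lies in a unique line. In
particular, $|V(G)|=k^2$.

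Now fix two crossing lines $C$ and $D$. Call the lines crossing $C$
\emph{columns} and the lines crossing $D$ \emph{rows}. The columns are pairwise
disjoint and include $D$, so no column is a row. The two lines through a vertex
are therefore its row and its column, and they determine the vertex. As there
are $k^2$ vertices, this gives a bijection between $V(G)$ and the cells of a
$k\times k$ array. Two vertices are adjacent exactly when they lie on a common
line, that is, in a common row or column. Hence $G\cong L(K_{k,k})$.
\end{proof}

\section{Conclusion}

Both exceptional families in Theorem~\ref{thm:main} come from the equality case
of the count in Lemma~\ref{lem:transfer}. Applied to single vertices, the lemma
yields the quadrangle axiom~\eqref{eq:Q}. Applied to pairs, it shows that either
every line has two vertices or every vertex lies on two lines. The first
alternative gives the complete bipartite graphs, and the second gives the graphs
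$L(K_{n,n})$.

\end{document}
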